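\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\size}[1]{{\lvert #1 \rvert}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Almost Stable Matchings by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Flor\'een, Kaski, Polishchuk, and Suomela that, in a graph of maximum degree $\Delta$, the Gale--Shapley algorithm reaches an $\epsilon$-stable matching within $4+2\Delta^2/\epsilon$ communication steps. We let accepted proposals be repeated in every round, and count all proposals once by sender and once by recipient. This count replaces the potential, the proof that it is monotone, and the round-by-round charging of the earlier analysis. The resulting bound is attained with equality for every $\Delta\ge 2$.

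The same count yields the two companion theorems, on approximating a maximum-weight matching and on estimating the size of a stable matching.
\end{abstract}

\section{Introduction}

In a large network, a participant's partner in a stable matching may depend on the preferences of someone arbitrarily far away. Flor\'een, Kaski, Polishchuk, and Suomela \cite{floreen} showed that this dependence disappears if a few unstable edges are tolerated. When degrees are bounded, it is enough to run the Gale--Shapley algorithm \cite{gale} for a constant number of rounds.

In this paper we derive their theorem from a double count. Everyone who is still proposing in round $k$ has sent $k$ proposals, while nobody can have received many more than $k$. So there are almost as many recipients as proposers, and every recipient is matched.

\subsection{Matchings}

We keep the terminology of \cite{floreen}. A \emph{bicoloured graph} is a finite simple bipartite graph $\G=(R\cup B,E)$ whose two sides are designated \emph{red} and \emph{blue}. All degrees are at most $\Delta\ge1$. Every node ranks its neighbours, and prefers any neighbour to being unmatched.

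A \emph{matching} is a set $M$ of pairwise disjoint edges. An edge outside $M$ is \emph{unstable} if each of its endpoints strictly prefers the other to its situation in $M$. A matching with no unstable edge is \emph{stable}.

\begin{definition}[\cite{floreen}]
For $\epsilon>0$, we call a matching $M$ \emph{$\epsilon$-stable} when it leaves at most $\epsilon\size{M}$ edges unstable.
\end{definition}

Ties need no separate treatment. An unstable edge remains unstable when ties are broken, so a matching that is $\epsilon$-stable after tie-breaking is $\epsilon$-stable for the original preferences. We therefore take all rankings to be strict.

\subsection{Model of Distributed Computing}

The model is also that of \cite{floreen}. The nodes of $\G$ are deterministic processors and the edges are communication links. A node is given only its colour, its degree, and the running time $T$. It addresses its neighbours by port numbers, which follow its preferences and break any ties. In each of $T$ synchronous steps a node reads its incoming messages, computes, and sends messages. At the end, every node must know its partner or know that it has none.

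\subsection{Statement of Results}

Our contribution is a new proof of the main theorem of \cite{floreen}. It is stated there with the slightly larger bound $4+2\Delta^2/\epsilon$.

\begin{theorem}\label{thm:stable}
For every $\epsilon>0$, an $\epsilon$-stable matching of a bicoloured graph, with or without ties, can be computed by a deterministic distributed algorithm in $T\le 3+2(\Delta-1)^2/\epsilon$ steps.
\end{theorem}

The analysis in \cite{floreen} also serves two further theorems, and our count replaces it in both. In the first, edges have positive weights and nodes rank heavier edges above lighter ones. The original time bound is $4+2\Delta/\epsilon$.

\begin{theorem}\label{thm:weight}
For every $\epsilon>0$, a matching of a bicoloured graph with weight within a factor $2+\epsilon$ of the maximum can be computed by a deterministic distributed algorithm in $T\le 3+2(\Delta-1)/\epsilon$ steps.
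\end{theorem}

In the second, a centralised algorithm knows the number of nodes, can sample nodes uniformly, and can \emph{query} a node for its colour and its ordered list of neighbours. The original query bound has $25000$ in place of $111$ and one more factor $\Delta-1$.

\begin{theorem}\label{thm:size}
Let $\Delta\ge3$, $0<\epsilon\le1$, and $0<\delta\le1/2$, and suppose that $\G$ has no isolated nodes. With at most $111\epsilon^{-2}(\Delta-1)^{2+4\Delta/\epsilon}\ln\delta^{-1}$ queries, a randomised algorithm can estimate the size of a stable matching of $\G$ to within relative error $\epsilon$, with probability at least $1-\delta$.
\end{theorem}

\subsection{Overview}

Section~\ref{sec:motivation} explains what the new proof saves and shows that its bound is sharp. Section~\ref{sec:related} discusses earlier work. The whole proof of Theorem~\ref{thm:stable} consists of the algorithm in Section~\ref{sec:algorithm}, the two lemmas in Section~\ref{sec:analysis}, and Section~\ref{sec:proof-stable}. The remainder of Section~\ref{sec:applications} proves Theorems~\ref{thm:weight} and~\ref{thm:size}.

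\section{Motivation and Implications}\label{sec:motivation}

\subsection{Proposals vs.\ Rejections}

Unstable edges occur only at \emph{free} red nodes, those that are unmatched and still have someone to propose to. The set of free nodes keeps changing, since a node can be matched for a long time and then be displaced in the last round. The earlier proofs therefore study the number of free nodes as a function of time. They show that it never increases, charge the free nodes of each round to rejections in that round, and sum over the rounds.

We count the accepted proposals as well as the rejected ones, with an accepted proposal counted again in every round for which it is held. A free node and a matched node then contribute equally, one proposal per round. It no longer matters which nodes were free in the earlier rounds, or how many. The analysis involves just two quantities, the numbers of proposals made and accepted in the last round.

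\subsection{Upper Bound vs.\ Worst Case}

We will show in \eqref{eq:main} that $k$ rounds leave at most $(\Delta-1)^2\size{M}/k$ unstable edges. This is exact whenever $\Delta\ge2$ and $k$ is a multiple of $d=\Delta-1$.

To see this, let $k=md$. Take red nodes $r_{i,x}$ for $0\le i\le m$ and blue nodes $b_{i,x}$ for $1\le i\le m+1$, where $x$ ranges over the residues modulo $d$. The neighbours of $r_{i,x}$, best first, are
\[
    b_{i,x},\ b_{i+1,x+1},\ b_{i+1,x+2},\ \dots,\ b_{i+1,x+d},
\]
with the first entry omitted if $i=0$. For $i\le m$, the node $b_{i,x}$ ranks $r_{i-1,x}$ first and $r_{i,x}$ second. All other ranks are arbitrary. The maximum degree is~$\Delta$.

For $i=1,\dots,m$ in turn, each $r_{i-1,x}$ is rejected in rounds $(i-1)d+1,\dots,id-1$, and in round $id$ it permanently displaces $r_{i,x}$ from $b_{i,x}$. After round $k$ we have $\size{M}=k$, and all nodes $r_{m,x}$ and $b_{m+1,x}$ are unmatched. The $d^2=(\Delta-1)^2\size{M}/k$ edges between them are unstable.

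\section{Related Work}\label{sec:related}

\subsection{Truncating the Gale--Shapley Algorithm}

The closest work is that of Flor\'een et al.\ \cite{floreen}. Their analysis takes six lemmas. It rests on a potential, a weighted count of the free nodes, whose monotonicity is checked for each type of message. We retain, and reprove, two of their observations: unstable edges occur only at free nodes, and a blue node rejects at most $\Delta-1$ neighbours. The single count in our Lemma~\ref{lem:count} takes the place of their Lemmas 2--6.

The shortest later arguments that we know of are unweighted and follow the same plan. Hassidim et al.\ \cite[Section~3.3.2]{hassidim} observe that the number of rejections per round is non-increasing, and compare its sum over the rounds with the total number of possible rejections. Ostrovsky and Rosenbaum \cite{ostrovsky}, who treat unbounded degrees with a more elaborate algorithm, show that the number of free men is non-increasing and charge each free man in each iteration to a rejection event. They obtain monotonicity from the facts that a matched woman stays matched and an exhausted list stays exhausted. We use these two basic facts too, but need neither the monotone sequence nor the charging.

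Chang and Chatterjee \cite{chang} achieve a running time independent of $\Delta$ for the weaker guarantee of $\epsilon\size{E}$ unstable edges in expectation. They also charge the free men iteration by iteration. They avoid monotonicity by using shared randomness to choose the output iteration.

\subsection{Sources of the Techniques}

The form of the Gale--Shapley algorithm in which proposals are repeated every round is standard. It is the ``Mating Ritual'' of Lehman et al.\ \cite[Section~11.6]{lehman}. Lemma~\ref{lem:invariant} is the classical invariant of Gale and Shapley \cite{gale}. The count in Lemma~\ref{lem:count} is modelled on the textbook proof that a regular bipartite graph satisfies Hall's condition. To our knowledge, the new step is to apply that count to the repeated proposals of a truncated run.

For Theorem~\ref{thm:weight} we use the decomposition by weight thresholds familiar from the analysis of greedy algorithms \cite{korte}. For Theorem~\ref{thm:size} we sample nodes and simulate the algorithm around them, an approach of Parnas and Ron \cite{parnas} and Nguyen and Onak \cite{nguyen} that is also used in \cite{floreen}.

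\section{Algorithm}\label{sec:algorithm}

Each red node keeps a list, which initially contains all its neighbours, best first. Blue nodes remember nothing from one round to the next. There are $k\ge1$ rounds, each with two turns.

\paragraph{Red turn.}
Every red node with a nonempty list proposes to the first node on the list. It does so even if that node accepted it in the previous round.

\paragraph{Blue turn.}
Every blue node that receives proposals accepts the best one and rejects the others. A red node rejected by $b$ deletes $b$ from its list.

\medskip
The output $M$ consists of the edges along which a proposal is accepted in round $k$. It is a matching, since in one round a red node makes at most one proposal and a blue node accepts at most one. Each turn takes one communication step, and one further step lets the red nodes read the last replies. Thus $T=2k+1$.

\section{Analysis}\label{sec:analysis}

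Let $A$ be the set of red nodes that propose in round $k$. It includes all $\size{M}$ matched red nodes.

\subsection{Recipients stay matched}

\begin{lemma}\label{lem:invariant}
If $r$ ever proposes to $b$, then $M$ matches $b$ with $r$ or with a node that $b$ prefers to $r$.
\end{lemma}
\begin{proof}
In the round of the proposal, $b$ accepts $r$ or someone better. The accepted node proposes to $b$ again in the next round, so the same holds in every later round.
\end{proof}

\subsection{Counting the proposals}

\begin{lemma}\label{lem:count}
We have $k\size{A}\le(k+\Delta-1)\size{M}$.
\end{lemma}
\begin{proof}
Count all proposals, including repetitions. Each node of $A$ sends $k$ of them, because lists only shrink. By Lemma~\ref{lem:invariant}, every proposal goes to one of the $\size{M}$ matched blue nodes. Such a node accepts at most $k$ proposals, one per round. It rejects at most $\Delta-1$, because it rejects no neighbour twice and never rejects its partner in $M$.
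\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Proof of Theorem~\ref{thm:stable}}\label{sec:proof-stable}

Let $\{r,b\}$ be unstable, with $r$ red. By Lemma~\ref{lem:invariant}, $r$ never proposed to $b$. So $b$ is still on the list of $r$, and in round $k$ the node $r$ proposed to someone it prefers to $b$. That proposal was rejected, or else the edge would not be unstable.

Thus $r$ is one of the $\size{A}-\size{M}$ unmatched nodes of $A$. Each of these has at most $\Delta-1$ edges along which it never proposed. By Lemma~\ref{lem:count}, the number of unstable edges is at most
\begin{equation}\label{eq:main}
    (\Delta-1)\bigl(\size{A}-\size{M}\bigr)\le\frac{(\Delta-1)^2}{k}\,\size{M}.
\end{equation}
Take $k=\lfloor(\Delta-1)^2/\epsilon\rfloor+1$. Then $M$ is $\epsilon$-stable and $T=2k+1\le3+2(\Delta-1)^2/\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:weight}}

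Take $k=\lfloor(\Delta-1)/\epsilon\rfloor+1$, so that $T\le3+2(\Delta-1)/\epsilon$. A red node outside $A$ has proposed to all its neighbours, and these are matched by Lemma~\ref{lem:invariant}. Hence $A$ and the matched blue nodes together cover all edges. By Lemma~\ref{lem:count}, every matching $M^*$ satisfies
\begin{equation}\label{eq:cover}
    \size{M^*}\le\size{A}+\size{M}\le(2+\epsilon)\size{M}.
\end{equation}

For $t\ge0$, let $E_t$ be the set of edges of weight greater than $t$, and let $\G_t=(R\cup B,E_t)$ inherit the rankings of $\G$. Every node ranks its edges in $E_t$ above its other edges. So a red node proposes along $E_t$ for as long as such an edge remains on its list, and the answer to a proposal along $E_t$ depends only on the other proposals along $E_t$. By induction on the rounds, the runs on $\G$ and $\G_t$ have the same proposals and answers along $E_t$. The output on $\G_t$ is therefore $M\cap E_t$.

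Write $w$ for total weight. Applying \eqref{eq:cover} in each $\G_t$ gives
\[
    w(M^*)=\int_0^\infty\size{M^*\cap E_t}\,dt
    \le(2+\epsilon)\int_0^\infty\size{M\cap E_t}\,dt=(2+\epsilon)\,w(M)
\]
for every matching $M^*$. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

Take $k=\lceil2(\Delta-1)/\epsilon\rceil\le2\Delta/\epsilon$. For the analysis, continue the algorithm beyond round $k$ until a round has no rejections; this happens because each rejection shortens a list. Let $M_\infty$ be the output of the longer run. It is stable, since for that run the left-hand side of \eqref{eq:main} is zero. It matches only red nodes of $A$, and by Lemma~\ref{lem:invariant} it matches every blue node that $M$ does. With Lemma~\ref{lem:count} we get
\begin{equation}\label{eq:sandwich}
    \size{M}\le\size{M_\infty}\le\size{A}\le(1+\epsilon/2)\size{M}.
\end{equation}

Let $n$ be the number of nodes and $p=2\size{M}/n$ the fraction matched in $M$. Every blue node has a red neighbour, and every red node has a matched blue neighbour, namely its first choice. Since $\Delta\ge3$,
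\[
    n\le(\Delta+1)\size{R}\le\Delta(\Delta+1)\size{M}\le3(\Delta-1)^2\size{M},
\]
so $p\ge\frac23(\Delta-1)^{-2}$.

Sample $N=\lceil36(\Delta-1)^2\epsilon^{-2}\ln\delta^{-1}\rceil$ nodes independently and uniformly. Let $X$ be the number of samples matched in $M$, and output $\hat m=nX/(2N)$. The Chernoff bound \cite[Corollary~2.3]{janson} states that a binomial variable $X$ with mean $\mu$ satisfies
\[
    \Pr\bigl(\size{X-\mu}\ge\beta\mu\bigr)\le2\exp(-\beta^2\mu/3)
    \qquad\text{for } 0<\beta\le1.
\]
For $\mu=pN$ and $\beta=\epsilon/2$, the right-hand side is at most $2\delta^2\le\delta$. So with probability at least $1-\delta$ the estimate $\hat m$ is within $\epsilon\size{M}/2$ of $\size{M}$. By \eqref{eq:sandwich} it is then within $\epsilon\size{M_\infty}$ of $\size{M_\infty}$.

Messages are sent in only $2k$ steps, so we can decide whether a sample is matched by querying the nodes within distance $2k$ of it. Their number is at most
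\[
    1+\frac{\Delta}{\Delta-2}\bigl((\Delta-1)^{2k}-1\bigr)\le3(\Delta-1)^{4\Delta/\epsilon}.
\]
Multiplying by $N\le37(\Delta-1)^2\epsilon^{-2}\ln\delta^{-1}$ gives the stated bound. \qed

\end{document}
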